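\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kh}{\kappa_{\mathrm{high}}}
\newcommand{\kl}{\kappa_{\mathrm{low}}}
\newcommand{\ke}{\kappa_{\mathrm{e}}}
\newcommand{\Nph}{N_{\mathrm{ph}}}
\newcommand{\nth}{n_{\mathrm{th}}}
\newcommand{\Lm}{\mathcal{L}_{\mathrm{mol}}}

\begin{document}

\title{Optimal dissipation engineering and the limits of coherent microwave emission from solid-state quantum batteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulating the output coupling of a cavity turns a pentacene quantum battery into a source of short microwave pulses, but only a few modulation profiles have been compared so far. Here we optimize over all profiles. From the full five-level master equation we prove an upper bound on the emitted energy and on the peak power. For a large ensemble without triplet relaxation, at most a fraction $(1-C^{-1/2})^2$ of the stored work can be delivered, where $C$ is the internal cooperativity. A hyperbolic-tangent modulation attains this value whenever the internal cavity loss rate is at least twice the spin decoherence rate. The peak power is instead maximized by closing the port during the first collective Rabi swing and then dumping the cavity. For the parameters of a recent proposal and an internal quality factor of about 3600, we prove that a weakly seeded protocol of this kind gives at least 532~W and a work extraction efficiency of at least 0.93, compared with the reported values of about 100~W and 0.6. No protocol with the same resources exceeds 578~W within one microsecond.
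\end{abstract}

\maketitle

\section{INTRODUCTION}

A quantum battery is useful only if its energy can be delivered to a load. The photoexcited triplet spins of pentacene are attractive in this respect because they mase at room temperature~\cite{Oxborrow}, and they have been proposed as a battery for microwave electronics~\cite{Meta}. Active control of the microwave loss has recently been used to regulate the output of a pentacene maser~\cite{Chip}.

Wang, Wu, Oxborrow and Zhao~\cite{Wang} proposed to discharge this battery by modulating the external coupling of its cavity. They integrated truncated moment equations for instantaneous, linear and sinusoidal switching. Parameter scans gave peak powers approaching 100~W for the first scheme and 10~W for the other two, with a work extraction efficiency of about 0.6. They noted that a nearly closed cavity raises the efficiency, but in their scans it lowers the power. How much an arbitrary modulation can achieve was left open.

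Related optimization problems have been solved in other regimes. The best fixed coupler of a $Q$-switched laser is known within rate equations~\cite{Degnan}, which omit the spin coherence. Cooperativity bounds are known for single-photon sources~\cite{Goto} and for weakly excited memories~\cite{Gorshkov}, including spin memories with a tunable cavity~\cite{Greggio}. Those systems obey linear amplitude equations, whereas a discharging battery swings its collective spin from one pole to the other. Minimum-energy pulses for a dephasing spin are also known~\cite{Stefanatos}, but there the field is prescribed externally. In a battery the spins generate the field, and only its loss can be controlled.

In this work, we first derive a bound that holds for every modulation and every number of molecules. We then construct the profiles that maximize the energy and the peak power of a large ensemble. Finally, we bound all relaxation and fluctuation corrections for the device of Ref.~\cite{Wang}, which fixes its best possible peak power to within 9\%. Every new number below is an evaluation of an analytical formula; no simulation is used.

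\section{SYSTEM AND CONCEPT OF OPTIMAL DISCHARGE}

Each of $N$ molecules has singlet states $|1\rangle,|2\rangle$ and triplet sublevels $|3\rangle,|4\rangle,|5\rangle$. Optical pumping at rate $\xi$, followed by intersystem crossing, inverts the $3$--$5$ transition of frequency $\omega$. This transition couples with strength $g$ to a cavity whose loss rate $\kappa=\kappa_0+\ke$ has a fixed internal part $\kappa_0$ and a controlled external part $\ke$.

Two losses compete during the discharge. A strong cavity field wastes energy through $\kappa_0$. A weak field turns the collective spin slowly, so that dephasing shortens it and leaves energy behind. We will see that the best compromise for the \emph{energy} keeps the ratio of spin coherence to field constant. For the \emph{peak power}, as much energy as possible must be in the cavity at one instant. This calls for cavity dumping~\cite{Vuylsteke}, timed to the collective Rabi oscillation~\cite{Bonifacio}. A weak coherent seed fixes the timing and the phase, as in triggered superradiance~\cite{Kersten}.

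\section{MODEL}

We use the master equation of Ref.~\cite{Wang}, with an optional detuning $\Delta(t)$. Let $\sigma^{ij}=|i\rangle\langle j|$, $S=\sum_k\sigma_k^{35}$, $\hat N_i=\sum_k\sigma_k^{ii}$ and $Z=\hat N_5-\hat N_3$. In the rotating frame,
\begin{align}
\dot\rho={}&-i[H,\rho]+\Lm\rho\nonumber\\
&+\frac{\kappa}{2}\left\{(\nth+1)\mathcal D[a]+\nth\mathcal D[a^\dagger]\right\}\rho,\label{eq:me}
\end{align}
where $H=\Delta a^\dagger a+g(S^\dagger a+a^\dagger S)$ and $\mathcal D[O]\rho=2O\rho O^\dagger-\{O^\dagger O,\rho\}$. The generator $\Lm$ acts independently on each molecule. It contains jumps $i\to j$ at rates $k_{ij}$, with $k_{12}=\xi$ and $k_{21}=\xi+k_{\rm sp}$, and pure dephasing at rates $\chi_{ij}$. Its adjoint acts on diagonal operators as the classical Markov generator with rates $k_{ij}$. On the coherence it gives $\Lm^\dagger\sigma^{35}=-\gamma\sigma^{35}$, with
\begin{equation}
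\gamma=\tfrac12k_s+\chi_{35}+\tfrac14(\chi_{34}+\chi_{45}),
\end{equation}
where $k_s=\sum_j(k_{3j}+k_{5j})$. We write $k_r=\max(k_{31},k_{41},k_{51})$, and let $R$ bound both $2\gamma$ and the total jump rate out of any level.

A full charge gives the inversion $N_0=wN$, where $w=(k_{25}-k_{23})/(k_{23}+k_{24}+k_{25})$. The stored work, the collective coupling and the internal cooperativity are
\begin{equation}
E_0=\hbar\omega N_0,\quad \Omega=g\sqrt{N_0},\quad C=\frac{2\Omega^2}{\gamma\kappa_0}.
\end{equation}
We assume $C>1$ and $\kappa_0>k_r$.

A \emph{protocol} starts at $t=0$ with all molecules in $|1\rangle$ and a thermal cavity. It consists of piecewise continuous functions $\kappa(t)\in[\kappa_0,\kh]$, $\xi(t)\in[0,\xi_{\max}]$ and $\Delta(t)$. It may include one seed, modeled as a displacement of $a$ by $\sqrt{n_s}$. With $\Nph=\langle a^\dagger a\rangle$, the output power is $P_{\rm out}=\hbar\omega\ke\Nph$, as in Ref.~\cite{Wang}. We define the yield
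\begin{equation}
\eta(T)=\frac1{N_0}\Big[\Nph(T)+\int_0^T\ke\Nph\,dt\Big].
\end{equation}
The energy delivered by time $T$ is at most $E_0\eta(T)$, and
\begin{equation}
P_{\rm out}(T)\le(\kh-\kappa_0)E_0\,\eta(T).\label{eq:Peta}
\end{equation}

Table~\ref{tab:par} lists the parameters. Reference~\cite{Wang} does not specify $\kappa_0$. We take $\kappa_0/2\pi=0.4$~MHz, an internal quality factor of about 3600, which is below the value of about 7000 measured in Ref.~\cite{Sensing}. Our lower bounds remain valid for any smaller $\kappa_0$, because the dynamics depend only on the total $\kappa(t)$.

To construct protocols we set $\Delta=0$ and $\xi=\xi_{\max}$, charge at $\kappa=\kh$, and apply the seed at a time $t_1$. We introduce $\tau=\Omega(t-t_1)$ and
\begin{equation}
u=\frac{\kappa}{2\Omega},\quad u_0=\frac{\kappa_0}{2\Omega},\quad\epsilon=\frac{\gamma}{\Omega},
\end{equation}
so that $C=1/(\epsilon u_0)$. The mean-field values of $a$, $S$ and $Z$ are written $\sqrt{N_0}\,y$, $iN_0v$ and $N_0z$. With a prime for $d/d\tau$, they obey
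\begin{equation}
\begin{aligned}
y'&=v-uy,& v'&=zy-\epsilon v,\\
x'&=2yv,& z&=h-2x.
\end{aligned}\label{eq:mf}
\end{equation}
At $\tau=0$ we have $y=y_0=\sqrt{n_s/N_0}$ and $v=x=0$. Here $N_0x$ counts the quanta released by the spins, and $h$ accounts for incomplete charging and triplet relaxation [Eq.~\eqref{eq:h}].

The \emph{ideal limit} means $N\to\infty$ at fixed $\Omega$, no jumps out of the triplet levels, and then $t_1\to\infty$. Dephasing and internal loss are retained. In this limit $h=1$, and Appendix~\ref{app:fl} shows that Eq.~\eqref{eq:mf} is exact on bounded time intervals.

\section{LIMIT ON MICROWAVE GENERATION}

\textbf{Result 1.} \emph{For every $N$ and every protocol, the solution of Eq.~\eqref{eq:me} satisfies}
\begin{equation}
\eta(T)\le\big(1-\tilde C^{-1/2}\big)^2+\Gamma T+\mu,\label{eq:bound}
\end{equation}
\emph{where $\tilde C=2\Omega^2/[\gamma(\kappa_0-k_r)]$ and}
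\begin{equation}
\mu=\frac{1+2n_s+2\nth(1+\kh T)+3RT/w}{N_0}.
\end{equation}
\emph{The rate $\Gamma$, defined in Eq.~\eqref{eq:Gamma}, vanishes without triplet relaxation. For pentacene, $\Gamma\le1.6\times10^4~\mathrm{s}^{-1}$.}

The proof in Appendix~\ref{app:bound} is an operator inequality and involves no factorization of moments. It covers pulse trains, emission during charging, and the detuning strategy suggested in Ref.~\cite{Wang}. The term $\Gamma T$ allows for molecules that relax and are used again.

For pentacene the first term of Eq.~\eqref{eq:bound} is 0.9516. For $T\le1~\mu$s and $n_s\le9\times10^{-4}N_0$, Eqs.~\eqref{eq:Peta} and \eqref{eq:bound} give
\begin{equation}
\eta<0.970,\qquad P_{\rm out}<578~\mathrm{W}.\label{eq:ceil}
\end{equation}

\section{OPTIMIZATION OF THE DISSIPATION PROFILE}

While $y,v>0$, we may use $x$ as the independent variable. With $r=v/y$, Eq.~\eqref{eq:mf} gives
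\begin{gather}
\frac{d(y^2)}{dx}=1-\frac ur,\qquad\frac{d(v^2)}{dx}=h-2x-\epsilon r,\label{eq:x}\\
r'=z-r^2+(u-\epsilon)r.\label{eq:r}
\end{gather}
Per released quantum, the internal loss is $u_0/r$ and the dephasing term is $\epsilon r$. Balancing them gives the best profile for the energy.

\textbf{Result 2.} \emph{Let $\kappa_0\ge2\gamma$ and $\kh>\kappa_0+(\sqrt C-1)(\kappa_0+2\gamma)$. In the ideal limit with a vanishing seed, the supremum of the delivered energy over all protocols is}
\begin{equation}
E_{\max}=E_0\big(1-C^{-1/2}\big)^2.\label{eq:opt}
\end{equation}
\emph{The limiting optimal profile, centered at a time $t_0$, is}
\begin{equation}
\frac{\ke(t)}{\sqrt C-1}=\kappa_0+2\gamma\tanh\!\big[\gamma(\sqrt C-1)(t-t_0)\big].\label{eq:tanh}
\end{equation}

\emph{Proof.} The upper bound is Result~1. For the construction, fix $r_*\in(0,1/\epsilon)$ and put $\lambda=1/r_*-\epsilon$. Suppose that
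\begin{equation}
u_0\le r_*-\lambda,\qquad r_*+\lambda<\kh/2\Omega.\label{eq:adm}
\end{equation}
After seeding, keep $\kappa=\kh$ until $r=r_*$. For $z$ near 1, the right side of Eq.~\eqref{eq:r} is concave in $r$ and positive at both $0$ and $r_*$. This stage therefore takes a bounded time as $y_0\to0$, and it ends with $x,y^2,v^2=O(y_0^2)$.

From then on choose $u=\epsilon+r_*-z/r_*$, which keeps $r=r_*$. Equation~\eqref{eq:x} gives $v^2=(x-x_-)(x_+-x)$, where $x_-\to0$ and $x_+\to1-\epsilon r_*$ as $y_0\to0$. Thus $x'=2v^2/r_*$ is a logistic equation. Measuring $\tau$ from the center of its solution, we obtain in the limit
\begin{equation}
y=\frac\lambda2\,\mathrm{sech}\,\lambda\tau,\qquad u=r_*+\lambda\tanh\lambda\tau.\label{eq:sech}
\end{equation}
Since $z\le1$, Eq.~\eqref{eq:adm} makes this control admissible for small $y_0$. The delivered fraction of $E_0$ tends to
\begin{equation}
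\int2(u-u_0)y^2\,d\tau=(1-\epsilon r_*)(1-u_0/r_*).\label{eq:prod}
\end{equation}
The choice $r_*=\sqrt{u_0/\epsilon}$ gives Eqs.~\eqref{eq:opt} and \eqref{eq:tanh}, and Eq.~\eqref{eq:adm} becomes the stated conditions. Truncating the pulse at a large finite time changes its energy arbitrarily little. \hfill$\square$

If $\kappa_0<2\gamma$, Eq.~\eqref{eq:tanh} would require a negative coupling at early times. We then choose $r_*-\lambda=u_0$, that is, $(\lambda+\epsilon)(\lambda+u_0)=1$, and Eq.~\eqref{eq:prod} equals $\lambda^2$. In this regime we determine the optimum only to within the interval $[\lambda^2,(1-C^{-1/2})^2]$. Our pentacene parameters fall in this regime, and the interval is $[0.9507,0.9514]$. The corresponding ideal-limit pulse carries 62~nJ and peaks at $\frac{16}{27}\lambda^3\Omega E_0\approx2.15$~W, while the loaded quality factor stays above 38.

We next consider the peak power. We say that a solution \emph{completes a swing} if $v$ returns to zero in a finite time. For pentacene this holds when the port is closed (Appendix~\ref{app:dyn}).

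\textbf{Result 3.} \emph{Consider Eq.~\eqref{eq:mf} with $h=1$ and a given seed, and suppose that the solution with $u=u_0$ completes a swing. Then no control $u(\tau)\ge u_0$ ever produces more cavity photons than this solution has at the maximum of its first swing. The peak power is therefore maximized by setting $\ke=0$ until that maximum and then switching to $\kh$.}

The proof is in Appendix~\ref{app:dyn}. Reference~\cite{Wang} found an optimal minimum loss rate $\kl/2\pi=9.55$~MHz by varying $\kl$ at a fixed switching time. Result~3 shows that, in the ideal limit, no such intermediate optimum remains once the switching time is adjusted as well.

\section{MICROWAVE OUTPUT PERFORMANCE}

We now return to the full Eq.~\eqref{eq:me}, with $N=10^{17}$, thermal photons, continuous pumping and all relaxation channels. The protocol has three steps.
\begin{enumerate}
\item Charge for $t_1=300$~ns at $\kappa=\kh$.
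\item Close the port and apply a seed with $y_0=0.03$, whose energy is $0.09\%$ of $E_0$.
\item Open the port at the time $t_d$ at which the mean-field solution reaches $x=0.946-u_0^2$.
\end{enumerate}
The time $t_d$ is fixed in advance, so no measurement is needed. It satisfies $t_d-t_1<87$~ns.

As in Ref.~\cite{Wang}, the work extraction efficiency $\eta_{\rm work}$ is the gain in cavity energy divided by the drop in $\hbar\omega\langle\hat N_5\rangle$. We evaluate it between $t_1$ and $t_d$, with the seed energy subtracted.

\textbf{Result 4.} \emph{For this protocol, the exact solution of Eq.~\eqref{eq:me} satisfies}
\begin{equation}
|\langle a\rangle(t_d)|^2\ge0.894\,N_0,\qquad\eta_{\rm work}\ge0.93.
\end{equation}
\emph{The incoherent fraction $1-|\langle a\rangle|^2/\Nph$ at $t_d$ is below $10^{-4}$. The peak power is at least $532$~W for instantaneous opening, and at least $17.7$~W for a linear ramp with the slope used in Ref.~\cite{Wang}.}

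Appendices~\ref{app:dyn} and \ref{app:fl} give the proof, and Table~\ref{tab:cmp} summarizes the comparison. The protocol reaches 92\% of the ceiling in Eq.~\eqref{eq:ceil}, and it attains high power and high efficiency in the same pulse.

\begin{table}[tb]
\caption{\label{tab:cmp}Values reported in Ref.~\cite{Wang}, proved lower bounds (Result~4), and proved ceilings [Eq.~\eqref{eq:ceil}].}
\begin{ruledtabular}
\begin{tabular}{lccc}
&Ref.~\cite{Wang}&This work&Ceiling\\
\colrule
Peak, instantaneous (W)&$\approx100$&$\ge532$&$578$\\
Peak, linear ramp (W)&$\approx10$&$\ge17.7$&--\\
$\eta_{\rm work}$ at high power&$\approx0.6$&$\ge0.93$&--\\
Cavity photons ($10^{16}$)&order 1&$\ge6.08$&$6.60$
\end{tabular}
\end{ruledtabular}
\end{table}

Three points matter for a fair comparison. First, the unmodulated peak of 1.44~W in Ref.~\cite{Wang} corresponds, for our $\kappa_0$, to $2.6\times10^{16}$ photons. Dumping them at $\kh$ would give about 230~W, more than the value reported there. Against this larger baseline our improvement is a factor of 2.3.

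Second, the improvement does not come from the seed energy. In the mean-field description, a seed of one photon already gives 530~W (Appendix~\ref{app:dyn}). The larger seed keeps the exact state close to a single mean-field trajectory.

Third, we do not use the power compression factor of Ref.~\cite{Wang}. Its denominator is the instantaneous battery power, which in the ideal limit is proportional to $yv$ and vanishes at the end of a swing. That ratio can therefore be made arbitrarily large by timing alone.

\section{DISCUSSION AND CONCLUSION}

We have bounded the output of a dissipation engineered quantum battery over all modulation profiles, and we have constructed profiles that meet or closely approach the bound. The function $(1-C^{-1/2})^2$ is familiar as the optimal-coupling efficiency of a continuous-wave laser~\cite{Siegman}. Here it governs a coherent transient in which the spins end far below saturation, and it holds against arbitrary time-dependent control. For the device of Ref.~\cite{Wang}, further pulse shaping can add less than 9\% to the peak power of Result~4. Larger gains require different hardware, such as more spins or a stronger coupler.

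These results are statements about Eq.~\eqref{eq:me}, which assumes uniform coupling and Markovian dephasing. The value $\kh=\omega$, adopted from Ref.~\cite{Wang}, corresponds to a quality factor of one. A real resonator is not accurately described by Eq.~\eqref{eq:me} there, so the instantaneous peak powers in both works are model benchmarks. The 58~nJ accumulated in the closed cavity and the ramped pulse, which is evaluated at a quality factor of about 17, are more direct experimental targets. Inhomogeneous broadening, and the exact energy optimum for $\kappa_0<2\gamma$, remain open.

\appendix

\section{UPPER BOUND FROM THE MASTER EQUATION}\label{app:bound}

We construct a storage function in the sense of Ref.~\cite{Willems}: a positive operator that bounds the number of photons still obtainable. Let $\theta=\tilde C^{-1/2}$ and $b=N_0(1-2\theta)-1$. The operator $\Pi=w(\hat N_1+\hat N_2)$ is the inversion that the singlet molecules have yet to supply, and $0\le\Pi\le N_0$. Define
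\begin{equation}
V=a^\dagger a\Big(1+\frac{\Pi}{N_0}\Big)+\frac{4S^\dagger S+(Z+\Pi+b)^2}{4N_0}.
\end{equation}
Clearly $V\ge a^\dagger a$. We evaluate the three contributions to its Heisenberg derivative $\mathcal L^\dagger V$.

\emph{Hamiltonian.} Put $I=i[H,a^\dagger a]=ig(S^\dagger a-a^\dagger S)$, so that $i[H,Z]=-2I$. Both $\Pi$ and the Casimir operator $4S^\dagger S+Z^2-2Z$ commute with $H$. Hence
\begin{equation}
i[H,V]=I\Big(1+\frac\Pi{N_0}\Big)-I\,\frac{1+\Pi+b}{N_0}=2\theta I.
\end{equation}

\emph{Cavity loss.} This contributes
\begin{equation}
-\kappa(a^\dagger a-\nth)(1+\Pi/N_0)\le-\kappa a^\dagger a+2\kappa\nth.
\end{equation}

\emph{Molecular dissipation.} First, $\Lm^\dagger\Pi\le k_rN_0$. Second, $S^\dagger S-\hat N_5$ contains only coherences of distinct molecules and decays at rate $2\gamma$. Therefore
\begin{equation}
\Lm^\dagger(S^\dagger S)\le-2\gamma S^\dagger S+2RN.
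\end{equation}
Third, write $Z+\Pi=\sum_i\zeta_i\hat N_i$ with $\zeta=(w,w,-1,0,1)$, and put $\phi_i=\sum_jk_{ij}(\zeta_j-\zeta_i)$. The definition of $w$ gives $\phi_1=\phi_2=0$ for every pump rate, and
\begin{equation}
\begin{aligned}
\phi_3&=(1+w)k_{31}+k_{34}+2k_{35},\\
\phi_4&=wk_{41}-k_{43}+k_{45},\\
\phi_5&=-(1-w)k_{51}-2k_{53}-k_{54}.
\end{aligned}
\end{equation}
Each jump changes $Z+\Pi$ by at most 2, so
\begin{multline}
\Lm^\dagger(Z+\Pi+b)^2\\
\le2(Z+\Pi+b)\sum_i\phi_i\hat N_i+4RN.
\end{multline}
For a probability vector $p$, let $\bar\zeta=\sum_ip_i\zeta_i$ and $\bar\phi=\sum_ip_i\phi_i$, and define
\begin{equation}
\Gamma=\max_p\frac{(\bar\zeta+b/N)\,\bar\phi}{2w^2}.\label{eq:Gamma}
\end{equation}
The $\hat N_i$ commute, so the total molecular contribution is at most
\begin{equation}
k_ra^\dagger a-\frac{2\gamma}{N_0}S^\dagger S+\Gamma N_0+\frac{3R}{w}.
\end{equation}

\emph{Completing the square.} Let $L=\sqrt{\kappa_0-k_r}\,a+i\sqrt{2\gamma/N_0}\,S$. By the definition of $\theta$,
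\begin{equation}
L^\dagger L=(\kappa_0-k_r)a^\dagger a+\frac{2\gamma}{N_0}S^\dagger S-2\theta I.
\end{equation}
Adding the three contributions gives
\begin{equation}
\mathcal L^\dagger V\le-\ke a^\dagger a-L^\dagger L+\Gamma N_0+2\kappa\nth+\frac{3R}w.\label{eq:op}
\end{equation}
Initially $Z=S^\dagger S=0$ and $\Pi=N_0$, so $\langle V\rangle\le N_0(1-\theta)^2+2\nth+1$. Before the seed, the state is invariant under the phase rotations generated by $a^\dagger a+\hat N_5$. Thus $\langle a(1+\Pi/N_0)\rangle=0$, and the seed raises $\langle V\rangle$ by at most $2n_s$. Integrating Eq.~\eqref{eq:op} and using $V\ge a^\dagger a$ proves Eq.~\eqref{eq:bound}.

\emph{Pentacene.} In units of $10^4~\mathrm s^{-1}$, $(\phi_3,\phi_4,\phi_5)=(5.336,-1.448,-3.304)$. Each of the five levels satisfies
\begin{equation}
-1.5-6\zeta_i\le\phi_i\le3.2\,(w-\zeta_i),
\end{equation}
and so do the averages. Here $b/N\approx0.647<w$. If $\bar\zeta<-b/N$, then $\bar\phi>0$ and the numerator in Eq.~\eqref{eq:Gamma} is negative. Otherwise it is at most $3.2(\bar\zeta+b/N)(w-\bar\zeta)\le3.2w^2$. Hence $\Gamma\le1.6\times10^4~\mathrm s^{-1}$.

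\section{ANALYSIS OF THE DISCHARGING DYNAMICS}\label{app:dyn}

\emph{Proof of Result 3.} For $h=1$, every solution of Eq.~\eqref{eq:mf} obeys
\begin{equation}
(y^2-x)'=-2uy^2,\quad(v^2-x+x^2)'=-2\epsilon v^2.\label{eq:mono}
\end{equation}
In particular $x\ge0$ when $v(0)=0$.

During its first swing the closed-port solution has $y>0$, because $y'\ge-u_0y$. At the end of the swing $v=0$ and $v'=zy\le0$. The pair $(v,z)$ solves a homogeneous linear system, since $z'=-4yv$, so its two components cannot vanish together. Thus $z<0$ there, and the zero of $v$ is transversal.

As a reference, take the closed-port solution with the same $y_0$ and a small initial value $v(0)=v_0>0$. By transversality it also completes a swing, ending at some $x=X_c>1/2$. Write it as $y_c(x)$, $v_c(x)$, with $r_c=v_c/y_c$. For a solution with any $u\ge u_0$ and $v(0)=0$, set $d_1=y^2-y_c(x)^2$ and $d_2=v^2-v_c(x)^2$. While $x<X_c$, Eqs.~\eqref{eq:x} and \eqref{eq:mono} give
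\begin{equation}
\begin{aligned}
d_1'&\le2u_0|y|\,\big(|v|/r_c-|y|\big),\\
d_2'&\le2\epsilon|v|\,\big(r_c|y|-|v|\big).
\end{aligned}
\end{equation}
Let $d=\max(d_1,d_2,0)$, which vanishes initially. If $d=d_1>0$, then $|y|>y_c$ and $|v|\le v_c+d/(2v_c)$, so $d_1'\le u_0|y|d/(r_cv_c)$. If $d=d_2>0$, then likewise $d_2'\le\epsilon|v|r_cd/y_c$. These coefficients are bounded on compact time intervals with $x<X_c$. Gr\"onwall's inequality then gives $d=0$ until $x$ first reaches $X_c$.

If $x$ does reach $X_c$, then $v=0$ at that moment. At all later times the second identity in Eq.~\eqref{eq:mono} gives $x-x^2\ge X_c-X_c^2$, hence $x\le X_c$. The first identity then gives $y^2\le y_c(X_c)^2$. Thus $y^2\le\max y_c^2$ at all times, and $v_0\to0$ completes the proof. \hfill$\square$

\emph{Photon number and timing.} Now let $u=u_0$ and $0<h_-\le h\le h_+$. Equation~\eqref{eq:r} and $r(0)=0$ imply $r\le\sqrt{h_+}+u_0$ during the first swing. Choose any $X$ with
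\begin{equation}
\pi^2u_0^2<X\le h_--\epsilon\big(\sqrt{h_+}+u_0\big).
\end{equation}
Equation~\eqref{eq:x} gives $v^2\ge x(X-x)$ and $y^2\le x+y_0^2$. The swing therefore cannot end before $x=X$, and
\begin{equation}
\frac1r\le\sqrt{\frac{x+y_0^2}{x(X-x)}}\le\frac1{\sqrt{X-x}}+\frac{y_0}{\sqrt{x(X-x)}}.\label{eq:invr}
\end{equation}
Integrating the first of Eqs.~\eqref{eq:x} up to $x_d=X-u_0^2$ yields
\begin{equation}
y(x_d)^2\ge\big(\sqrt X-u_0\big)^2+y_0^2-\pi u_0y_0.\label{eq:yd}
\end{equation}
The middle expression in Eq.~\eqref{eq:invr}, together with $\arcsin s\le\pi s/2$, also gives $y^2\ge c\,(x+y_0^2)$, where $c=1-\pi u_0/\sqrt X$. Substituting $x=X\cos^2\varphi$ in $\tau_d=\int_0^{x_d}dx/(2yv)$, we find
\begin{equation}
\tau_d\le\frac{K}{\sqrt{c\,(X+y_0^2)}}.\label{eq:td}
\end{equation}
Here $K$ is the complete elliptic integral of the first kind with complementary modulus $k'=y_0/\sqrt{X+y_0^2}$. It obeys $K\le(1+k'^2/4)\ln(4/k')$~\cite{DLMF}.

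For pentacene with $h=1$ we may take $X=0.97$. At $x_d$ we then have $y>0.95$, $z<-0.9$ and $v\le1/2$. While $v>0$, it follows that $v'\le-0.85e^{-u_0(\tau-\tau_d)}$. The swing is therefore completed, as Result~3 requires.

\emph{Charging and relaxation.} The mean-field populations $p_i$ satisfy $\bar\zeta=w(z+p_1+p_2)$ and $d\bar\zeta/dt=\bar\phi-2w\,dx/dt$. Hence
\begin{equation}
h(t)=1-p_1-p_2+\frac1w\int_0^t\bar\phi\,dt'.\label{eq:h}
\end{equation}
The rate matrix of the two singlet levels has decay constants $19.87$ and $215.05~\mu\mathrm s^{-1}$. A molecule starting in $|1\rangle$ has not yet left the singlets with probability $f(t)\le1.102\,e^{-19.87t/\mu\mathrm s}$, and $\int_0^\infty f\,dt<55$~ns. Molecules return to $|1\rangle$ at a rate of at most $k_r$. For $t\ge300$~ns this gives
\begin{equation}
p_1+p_2\le f(t)+k_r\times55~\mathrm{ns}<0.00406.
\end{equation}
Since $\phi_5\le\bar\phi\le\phi_3$, we obtain $0.9765\le h\le1.032$ between 300 and 400~ns. We may thus take $X=0.946$. For $y_0=0.03$, Eqs.~\eqref{eq:yd} and \eqref{eq:td} give
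\begin{equation}
y(t_d)\ge0.9511,\qquad\tau_d<5.2.\label{eq:num}
\end{equation}
Hence $t_d-t_1<87$~ns, within the window assumed for $h$.

For a one-photon seed, $y_0=N_0^{-1/2}$, the same estimates on the window from 300 to 700~ns allow $X=0.931$. They give $t_d-t_1<372$~ns and $y^2>0.8909$, corresponding to a mean-field peak above 530~W.

\emph{Linear ramp.} The slope used in Ref.~\cite{Wang} is $\nu=(\kh-\kl)\kl/2=2.715\times10^{17}~\mathrm s^{-2}$. Put $\ke=\nu(t-t_d)$ and consider $t-t_d=\nu^{-1/2}=1.92$~ns, where $\ke=\sqrt\nu$. The bounds $|z|\le1/w$ and $y^2\le y_0^2+(h_++1/w)/2$ give $|zy|\le1.65$. Since $v(\tau_d)\ge0$, we have $v\ge-1.65(\tau-\tau_d)$. Integrating $y'=v-uy$ then yields
\begin{equation}
y\ge0.9511\,e^{-\frac14-\frac{\kappa_0}{2\sqrt\nu}}-0.825\,\frac{\Omega^2}\nu\ge0.7279.\label{eq:ramp}
\end{equation}

\section{QUANTUM AND THERMAL FLUCTUATIONS}\label{app:fl}

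We follow the mean-square Gr\"onwall method of Carollo and Lesanovsky~\cite{Carollo}, with constants sharp enough for use at finite $N$. Let $\delta O$ be an operator minus its mean-field value, and let $\|\delta O\|^2=\langle\delta O^\dagger\delta O\rangle$ in the exact state. With $\bm M=(S+S^\dagger,\,i(S-S^\dagger),\,Z)$, define
\begin{equation}
\begin{gathered}
A^2=\|\delta a\|^2+\tfrac12,\qquad B^2=\langle\delta\bm M^2\rangle+N,\\
e_j^2=\|\delta\hat N_j\|^2+N\quad(j=1,2,4).
\end{gathered}
\end{equation}
The seed changes none of these quantities. The vector $\bm q=(\delta a+\delta a^\dagger,\,i(\delta a-\delta a^\dagger),\,0)$ satisfies $\langle\bm q^2\rangle=4A^2$.

\emph{Cavity.} With $A_0^2=\nth+\frac12$, the Cauchy--Schwarz inequality gives
\begin{align}
\frac{dA^2}{dt}&=-\kappa(A^2-A_0^2)+\frac g2\langle\delta M_1q_2-\delta M_2q_1\rangle\nonumber\\
&\le-\kappa(A^2-A_0^2)+gAB.\label{eq:A}
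\end{align}

\emph{Coherent spin motion.} The mean field rotates $\bm M$ and its mean-field value $\bm m$ together, which leaves $B$ unchanged. The remaining interaction $\frac g2\bm q\cdot\bm M$ conserves $\bm M^2$. Its contribution to $dB^2/dt$ is
\begin{equation}
-2g\,\bm m\cdot\langle\bm q\times\delta\bm M\rangle\le4gNAB,
\end{equation}
because $|\bm m|\le N$. The Hamiltonian does not affect the $e_j$.

\emph{Molecular dissipation.} For a Hermitian $O=\sum_ko_k$, the contribution to $d\langle\delta O^2\rangle/dt$ is
\begin{multline}
\langle\{\delta O,\delta(\Lm^\dagger O)\}\rangle\\
+\sum_k\langle\Lm^\dagger(o_k^2)-\{o_k,\Lm^\dagger o_k\}\rangle.
\end{multline}
The sum is at most $2RN$ for each of $M_1$ and $M_2$, $4RN$ for $Z$, and $RN$ for $\hat N_j$. The first term is nonpositive for $M_1$ and $M_2$. Let $s=(0,0,-1,0,1)$ be the weights of the five levels in $Z$. Using $B,e_j\ge\sqrt N$, we find
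\begin{align}
\dot B&\le2gNA+\sum_{i,j}k_{ij}|s_j-s_i|\,\|\delta\hat N_i\|+4R\sqrt N,\nonumber\\
\dot e_j&\le\sum_ik_{ij}\|\delta\hat N_i\|-e_j\sum_ik_{ji}+\tfrac32R\sqrt N.
\end{align}
Add these inequalities, and put $U=B+e_1+e_2+e_4$. For each jump out of level 1, 2 or 4, the gain is canceled by the corresponding loss. Each jump out of level 3 or 5 contributes $2k_{ij}\|\delta\hat N_i\|\le k_{ij}U$, because
\begin{equation}
2\,\delta\hat N_{5,3}=\pm\delta Z-\delta\hat N_1-\delta\hat N_2-\delta\hat N_4.
\end{equation}
With $W=U/(2\sqrt N)$ and $G=g\sqrt N$, we obtain
\begin{align}
\dot W&\le GA+k_sW+4.25R,\label{eq:W}\\
\dot A&\le-\tfrac\kappa2(A-A_0)+GW\quad\text{if }A\ge A_0,\label{eq:A2}
\end{align}
where the second line follows from Eq.~\eqref{eq:A}. Initially $A=A_0$ and $W=2$. For any $\kappa(t)$, the quantity
\begin{equation}
F=\max(A,A_0)+W+\frac{4.25R}{G+k_s}
\end{equation}
therefore obeys $\dot F\le(G+k_s)F$. At fixed $G$ and $t$ this bound is independent of $N$. Thus $\|\delta a\|/\sqrt{N_0}\to0$, which justifies Eq.~\eqref{eq:mf} in the ideal limit.

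\emph{Proof of Result 4.} Here $G=7.272\times10^7~\mathrm s^{-1}$ and $A_0=63.25$. During charging, Eq.~\eqref{eq:A2} gives $A(t)\le A_0+(2G/\kh)\max_{t'\le t}W(t')$. With $\beta=k_s+2G^2/\kh=1.24\times10^6~\mathrm s^{-1}$, Eq.~\eqref{eq:W} yields
\begin{equation}
\max_{t\le t_1}W\le2e^{\beta t_1}+(GA_0+4.25R)\frac{e^{\beta t_1}-1}{\beta}<1943.
\end{equation}
Hence $A(t_1)<95$ and $F(t_1)<2050$. During the next 89~ns, $F$ grows by a factor of less than 652, so
\begin{equation}
A,\,W<0.0052\sqrt{N_0}.
\end{equation}

By Eq.~\eqref{eq:num}, $|\langle a\rangle(t_d)|\ge0.9459\sqrt{N_0}$, so $\Nph\ge0.8947N_0$. The incoherent fraction is at most $(0.0052/0.9459)^2<10^{-4}$. Since $(\kh-\kappa_0)E_0=595.2$~W, instantaneous opening gives at least 532~W. For the ramp, Eq.~\eqref{eq:ramp} gives
\begin{equation}
P_{\rm out}\ge\sqrt\nu\,E_0\,(0.7279-0.0052)^2>17.7~\mathrm W.
\end{equation}

Just after seeding $\Nph<0.001N_0$, so the photon gain exceeds $0.8937N_0$. The mean-field value of $\hat N_5$ drops by at most $N_0x_d+N(t_d-t_1)\sum_jk_{5j}<0.9508N_0$. Since $\|\delta\hat N_5\|\le\sqrt N\,W$, fluctuations at the two end points add less than $0.0064N_0$. Thus $\eta_{\rm work}\ge0.8937/0.9572>0.93$. \hfill$\square$

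\begin{table}[tb]
\caption{\label{tab:par}Parameters from Ref.~\cite{Wang} (top), and our choice of $\kappa_0$ with derived quantities (bottom). Reference~\cite{Wang} lists one spin-lattice rate for each pair of sublevels, which we use in both directions.}
\begin{ruledtabular}
\begin{tabular}{ll}
$\omega/2\pi=\kh/2\pi$&1.45 GHz\\
$g/2\pi$;\ $\chi_{ij}/2\pi$&0.0366 Hz;\ 0.18 MHz\\
$N$;\ $\nth$&$10^{17}$;\ 4000\\
$\xi_{\max}$,\ $k_{\rm sp}$&$(62,\,42)\times10^6~\mathrm s^{-1}$\\
$k_{23},k_{24},k_{25}$&$(5.52,\,11,\,52.4)\times10^6~\mathrm s^{-1}$\\
$k_{31},k_{41},k_{51}$&$(0.2,\,1.4,\,2.2)\times10^4~\mathrm s^{-1}$\\
$k_{34},k_{35},k_{45}$&$(2.8,\,1.1,\,0.4)\times10^4~\mathrm s^{-1}$\\
\colrule
$\kappa_0/2\pi$&0.4 MHz\\
$w$;\ $E_0$;\ $C$&0.68021;\ 65.35 nJ;\ 1649\\
$\Omega$,\ $\gamma$&$(59.977,\,1.7355)\times10^6~\mathrm s^{-1}$\\
$\epsilon$;\ $u_0$&0.028936;\ 0.020952\\
$k_r$,\ $k_s$&$(2.2,\,7.8)\times10^4~\mathrm s^{-1}$\\
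$R$&$1.73\times10^8~\mathrm s^{-1}$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
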